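\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\g}{\gamma}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[A state sum for the 3-torus]{A state sum for the Kauffman bracket skein module of the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gilmer used quantum invariants to prove that Carrega's nine generators for the skein module of the 3-torus are linearly independent. We give an elementary proof by means of a Kauffman state sum.
\end{abstract}

\maketitle

The Kauffman bracket skein module $K(M)$ of an oriented 3-manifold $M$ goes back to Przytycki \cite{P1} and Turaev \cite{T}. We take it to be the $\BQ(A)$-vector space spanned by the isotopy classes of framed unoriented links in $M$, the empty link $\emptyset$ among them, subject to
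$$L_\times=A\,L_0+A^{-1}L_\infty, \qquad\qquad L\sqcup O=(-A^2-A^{-2})\,L .$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$ inside a ball, and $O$ is a zero-framed unknot in a ball missing $L$.

Kauffman \cite{K} showed that $K(S^3)\neq 0$ by smoothing all the crossings of a diagram, giving each resulting state a value, and checking the Reidemeister moves. We do the same in the 3-torus. Each of our states misses some incompressible torus, so it lies in a thickened torus, where it can be evaluated by a trace on the skein algebra. Beyond the usual basis for the skein module of a thickened surface, we quote two results: the product-to-sum formula \cite{FG} and the Reidemeister theorem for a surface times a circle \cite{DM}. Both are stated below. No TQFT, surgery or roots of unity are involved.

From now on $\Si=S^1\times S^1$ and $M=\Si\times S^1$, and $p:M\to\Si$ is the projection. Let $z^n$ be the link made of $n$ fibres of $p$ with the product framing. Thus $z^0=\emptyset$, the knot $z=z^1$ is $1\times1\times S^1$, and $z^2$ is two parallel copies of it. Carrega \cite{C} found nine skeins that span $K(M)$. By the grading over $H_1(M;\BZ_2)$ and the symmetries of $M$, their independence comes down to the following theorem of Gilmer \cite{G}.

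\begin{thm}\label{main}
In $K(S^1\times S^1\times S^1)$, the skein $z$ is non-zero, and the skeins $\emptyset$ and $z^2$ are linearly independent.
\end{thm}

We will construct a linear map $\Phi:K(M)\to\BQ(A)^2$ with
\begin{equation}\label{values}
\Phi(\emptyset)=(1,0),\qquad \Phi(z)=(0,1),\qquad \Phi(z^2)=(2,1).
\end{equation}
The theorem follows at once. Lemmas \ref{trace}, \ref{indep} and \ref{miss} give values to the states, and Lemma \ref{inv} shows that the state sum is an invariant.

For an oriented surface $F$, the multicurves on $F$ without trivial components form a basis of $K(F\times I)$ \cite[Theorem 2.3]{P2}. So the skein module of a solid torus is spanned by parallel copies of the core. Likewise $K(T^2\times I)$, which is an algebra under stacking, has a basis consisting of $\emptyset$ and the links $c^n$, where $c^n$ denotes $n\ge1$ parallel copies of an essential simple closed curve $c\subset T^2$.

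Define monic polynomials $T_n$, $n\geq 1$, by $T_0=2$, $T_1=x$ and $T_{n+1}=xT_n-T_{n-1}$. If $u\in\BZ^2=H_1(T^2)$ is $n\geq1$ times the class of such a curve $c$, put $[u]=[-u]=T_n(c)$. Put $[0]=2\,\emptyset$. Then $\emptyset$ and the $[u]$, for non-zero $u$ up to sign, form another basis. The product-to-sum formula of Frohman and Gelca \cite{FG} says that
$$[u]\,[v]=A^{k}\,[u+v]+A^{-k}\,[u-v],\qquad k=\det(u,v).$$
Let $\tau:K(T^2\times I)\to\BQ(A)^2$ be the linear map with
$$\tau(\emptyset)=(1,0),\qquad \tau([u])=(0,1)\quad\text{for all } u\ne0 .$$
The value $\tau_n=\tau(c^n)$ does not depend on $c$. Since $c^2=T_2(c)+2\,\emptyset$, we have
\begin{equation}\label{taun}
\tau_0=(1,0),\qquad\tau_1=(0,1),\qquad\tau_2=(2,1).
\end{equation}

\begin{lem}\label{trace}
For all $x,y\in K(T^2\times I)$, we have $\tau(xy)=\tau(yx)$.
\end{lem}

\begin{proof}
The formula gives $[u][v]-[v][u]=(A^k-A^{-k})([u+v]-[u-v])$. If $k=0$, this is zero. If $k\neq0$, then $u+v$ and $u-v$ are both non-zero, so $\tau([u+v])=\tau([u-v])$.
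\end{proof}

Let $\g$ be an essential simple closed curve on $\Si$. We say that $\g$ \emph{avoids} a link $L\subset M$ if it is disjoint from $p(L)$, that is, if $L$ lies in
$$N_\g=(\Si\setminus\g)\times S^1 .$$
This is a thickening of the torus $\g'\times S^1$, where $\g'$ is a core of the annulus $\Si\setminus\g$. So $\tau$ gives a linear map $\tau_\g$ on $K(N_\g)$, which sends $n$ parallel essential curves on $\g'\times S^1$ to $\tau_n$. This description involves no choices, as $\g'$ is unique up to isotopy. In particular, $\tau_\g(L)$ does not change when $\g$ and $L$ are carried along together by an isotopy of $\Si$. Any $n$ fibres in $N_\g$ can be slid onto $\g'\times S^1$, so
\begin{equation}\label{fibres}
\tau_\g(z^n)=\tau_n .
\end{equation}

\begin{lem}\label{indep}
If $\g$ and $\delta$ both avoid $L$, then $\tau_\g(L)=\tau_\delta(L)$.
\end{lem}

\begin{proof}
Suppose first that $\g$ and $\delta$ are disjoint. Then they are parallel, and the tori over them cut $M$ into two thickened tori, containing links $L_1$ and $L_2$ whose union is $L$. Cutting $M$ along only one of the two tori presents $L$ as $L_1L_2$, and cutting along only the other presents it as $L_2L_1$. Lemma \ref{trace} settles this case.

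In general, a small isotopy away from $p(L)$ makes $\delta$ transverse to $\g$, and we may assume that they still meet. Let $U$ be a regular neighborhood of the connected graph $\g\cup\delta$, thin enough to miss $p(L)$. If some circle of $\partial U$ is essential, then it avoids $L$ and is disjoint from both $\g$ and $\delta$, so we apply the first case twice.

Otherwise each circle of $\partial U$ bounds a disk. This disk cannot contain $U$, because $\g$ is essential. Hence $\Si\setminus U$ is a union of disjoint disks, and $L$ lies in the solid tori over them. Using skein relations inside these solid tori, which lie in $N_\g\cap N_\delta$, we write $L$ as a linear combination of unions of fibres. On these, $\tau_\g$ and $\tau_\delta$ agree by \eqref{fibres}.
\end{proof}

We may therefore write $\tau(L)$ for $\tau_\g(L)$ whenever some $\g$ avoids $L$.

To deal with arbitrary links we use the \emph{arrow diagrams} of Dabkowski and Mroczkowski \cite{DM}. Project a link in general position to $\Si$, and let the height in the interval $S^1\setminus\{1\}$ decide which strand is on top at each crossing. Wherever the link passes through $\Si\times1$, draw an arrow on the strand in the direction in which it rises. Conversely, a diagram determines a link up to isotopy along the fibres. We frame this link by the vector field tangent to the fibres, and denote it by the same letter as the diagram.

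Every framed link in $M$ is isotopic to one given by a diagram. Two diagrams give isotopic framed links exactly when they are related by isotopies of $\Si$ and the following moves (\cite{DM}; see \cite[Proposition 2.1]{DW} for this framed form):
\begin{itemize}
\item the usual framed Reidemeister moves $R_1'$, $R_2$, $R_3$, in a disk with no arrows;
\item $R_4$: cancel two consecutive arrows of opposite directions;
\item $R_5$: if an arrow on an understrand points toward the crossing, slide it past the crossing and make its strand the overstrand.
\end{itemize}
The last two moves merely push a short piece of the link through $\Si\times1$. They are realized by isotopies along the fibres, which leave the projection unchanged.

Call a link, or a diagram of it, \emph{even} if its projection represents zero in $H_1(\Si;\BZ_2)$. Neither the moves nor the skein relations affect evenness.

\begin{lem}\label{miss}
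An even diagram with at most one crossing is avoided by some essential simple closed curve.
\end{lem}

\begin{proof}
The projection is a union of simple closed curves $c_1,\dots,c_m$. These are disjoint, except that if there is a crossing, then two of them, say $c_1$ and $c_2$, are loops meeting only at that point. In that case evenness gives the intersection number
$$c_1\cdot c_2\equiv c_1\cdot(c_1+\dots+c_m)\equiv 0 \pmod 2 ,$$
so $c_1$ and $c_2$ touch without passing through each other. Thus each $c_i$ has a side to which nothing is attached. If some $c_i$ is essential, push it off to that side.

If none is essential, then each $c_i$ bounds a disk, and any two of these disks are nested or share at most one point. The projection then lies in a union of disjoint disks. Their complement is a torus with holes, which contains an essential curve of $\Si$.
\end{proof}

Now let $D$ be an even diagram. A \emph{state} $s$ chooses a smoothing at each crossing, say $a(s)$ of type $0$ and $b(s)$ of type $\infty$. The resulting diagram $D_s$, which keeps all the arrows, is even and has no crossings. By Lemmas \ref{indep} and \ref{miss} we may define
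$$\Phi(D)=\sum_s A^{a(s)-b(s)}\,\tau(D_s).$$
If $D$ is not even, set $\Phi(D)=0$.

\begin{lem}\label{inv}
The state sum $\Phi$ defines a linear map $K(M)\to\BQ(A)^2$. If $L$ is an even link avoided by some $\g$, then $\Phi(L)=\tau(L)$.
\end{lem}

\begin{proof}
Only even diagrams need to be considered. The state sum is unchanged by isotopies of $\Si$, and it has three further properties.
\begin{enumerate}
\item[(a)] $\Phi(D)=A\,\Phi(D_0)+A^{-1}\Phi(D_\infty)$ for the two smoothings $D_0,D_\infty$ of any crossing of $D$. This is immediate from the definition.
\item[(b)] $\Phi(D\sqcup O)=(-A^2-A^{-2})\,\Phi(D)$ if $O$ has no arrows and bounds a disk missing $D$. Indeed, an essential curve $\g$ avoiding $D_s\sqcup O$ must miss that disk, so $D_s\sqcup O=(-A^2-A^{-2})D_s$ in $K(N_\g)$.
\item[(c)] $\Phi(D)=\tau_\g(D)$ if $\g$ avoids $D$. Indeed, the smoothings take place in small disks missing $\g$, so $D=\sum_s A^{a(s)-b(s)}D_s$ in $K(N_\g)$.
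\end{enumerate}
Invariance under $R_1'$, $R_2$ and $R_3$ follows from (a) and (b) by Kauffman's local computation \cite{K}.

Suppose $D$ and $D'$ differ by $R_4$ or $R_5$. Applying (a) to both at every crossing not involved in the move, we reduce to the case in which each has at most one crossing. By Lemma \ref{miss}, some $\g$ avoids their common projection. The isotopy from $D$ to $D'$ runs along the fibres, so it stays inside $N_\g$. By (c),
$$\Phi(D)=\tau_\g(D)=\tau_\g(D')=\Phi(D').$$

Thus $\Phi$ is an invariant of framed links in $M$. Given any instance of a skein relation, we can shrink its ball and use general position to display it in a diagram as in (a) or (b). So $\Phi$ descends to $K(M)$. Finally, a link in $N_\g$ is isotopic within $N_\g$ to one given by a diagram, and the last assertion follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The link $z^n$ projects to a finite set, so it is even and is avoided by some $\g$. Lemma \ref{inv} and \eqref{fibres} give $\Phi(z^n)=\tau_n$. By \eqref{taun} these are the values \eqref{values}. So $\Phi(z)\ne0$, and $\Phi(\emptyset)$ and $\Phi(z^2)$ are linearly independent.
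\end{proof}

No division occurs in this argument. It is therefore valid over $\BZ[A,A^{-1}]$, or over any non-zero commutative ring in which $A$ is a unit.

Several of the ingredients have appeared before. McLendon \cite{Mc} found five traces on the skein algebra of the torus. The first coordinate of $\tau$ is one of them, the Yang--Mills measure, and the second is the sum of the other four. Carrega's spanning argument \cite{C} uses the commutator in Lemma \ref{trace}, as well as the fact that a diagram without crossings lies in a thickened torus. Detcherry and Wolff \cite{DW}, working in higher genus, suggested that independence might be proved by finding explicit formulas and testing them against the Reidemeister moves. What is added here is Lemmas \ref{indep}--\ref{inv}, which show that the traces on the various $N_\g$ fit together into a single map on $K(M)$.

The earlier proofs known to us rest on more theory. Gilmer \cite{G} evaluates the $SO(3)$ Witten--Reshetikhin--Turaev invariants at infinitely many roots of unity and then excludes a relation with rational function coefficients. Gilmer and Masbaum \cite{GM} extend that method to every genus, and March\'e and Santharoubane \cite{MS} obtain a Laurent polynomial invariant of links in a surface times a circle from the asymptotics of quantum invariants. Gunningham, Jordan and Vazirani \cite{GJV} recover the dimension nine by determining the skein category of the torus up to Morita equivalence and taking its Hochschild homology. Gilmer's values at a root of unity of order $4d+2$ can be recognized in \eqref{values}. They are $d$ for $\emptyset$ and $2d-1$ for $z^2$, which are the images of $\Phi(\emptyset)$ and $\Phi(z^2)$ under $(x,y)\mapsto dx-y$.

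\end{document}
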